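\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\renewcommand{\O}{\mathcal O}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\sC}{\mathcal C}
\newcommand{\sS}{\mathcal S}
\newcommand{\sT}{\mathcal T}
\DeclareMathOperator{\Spec}{Spec}
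\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\depth}{depth}

\begin{document}
\title{Transversal Bertini theorems for $F$-singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a strongly $F$-regular pair, a sharply $F$-pure pair or an $F$-pure scheme has a finite stratification such that every divisor transverse to the strata has singularities of the same kind. This extends the Bertini theorem of Schwede and Zhang to all $F$-finite fields, finite fields included. Over a finite field the good hypersurfaces have positive lower density, and in many cases their density is an Euler product. We also treat weakly $F$-pure pairs with $K_X+\Delta$ $\bQ$-Cartier.
\end{abstract}
\maketitle

\section{Introduction}

Arguments by induction on dimension need hypersurface sections that are no more singular than the variety one starts with. For strongly $F$-regular and $F$-pure singularities, the positive characteristic counterparts of log terminal and log canonical singularities, such sections were provided by Schwede and Zhang \cite[Theorem 6.1]{SZ}. They showed that over an algebraically closed field a general hyperplane works.

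Their proof follows the axiomatic method of \cite{CGM}, which studies the geometric generic hyperplane and then spreads out. As they note, the method adapts to other infinite fields, cf.\ \cite{Spr}. It does not tell us which hyperplanes are good, however, and over a finite field the open set it produces may have no rational point. In this paper we replace genericity by a first order condition that is the same for hypersurfaces of all degrees. Here is a special case of what we obtain.

\vskip 6pt
\noindent{\bf Corollary \ref{cor.Easy}.} {\it Let $X\subseteq\bP^n_k$ be a quasi-projective scheme over a finite field. If $X$ is $F$-pure (respectively strongly $F$-regular), then so is $X\cap H$ for a set of hypersurfaces $H$ of positive lower density.}
\vskip 6pt

More generally, let $X$ be of finite type over any $F$-finite field $k$ and let $\Delta\geq0$ be a $\bQ$-divisor. We consider the following local properties.
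\begin{itemize}
\item[(i)] $X$ is normal and $(X,\Delta)$ is strongly $F$-regular.
\item[(ii)] $X$ is normal and $(X,\Delta)$ is sharply $F$-pure.
\item[(iii)] $\Delta=0$ and $X$ is $F$-pure, but not necessarily normal.
\item[(iv)] $\Delta=0$ and $X$ is both $F$-pure and $F$-rational.
\item[(v)] $X$ is normal, $K_X+\Delta$ is $\bQ$-Cartier, and $(X,\Delta)$ is weakly $F$-pure.
\end{itemize}
No $\bQ$-Gorenstein hypothesis is made in (i)--(iv), and the index in (v) may be divisible by $p$. Our main result, in slightly abridged form, is the following.

\vskip 6pt
\noindent{\bf Theorem \ref{thm.Main}.} {\it There is a partition of $X$ into finitely many regular locally closed subvarieties with the following property. Let $H$ be any divisor transverse to all of them, and let $x\in H$. If $(X,\Delta)$ has one of the properties {\rm (i)--(v)} at $x$, then so does $(H,\Delta|_H)$.}
\vskip 6pt

Bertini theorems for $F$-singularities thus reduce to Bertini theorems for regular schemes, such as Poonen's \cite{Poo}.

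\vskip 6pt
\noindent{\bf Theorem \ref{thm.Bertini}.} {\it Suppose that $(X,\Delta)$ has one of the properties {\rm (i)--(v)}, and let $\phi:X\to\bP^n_k$ be a $k$-morphism with separably generated residue field extensions. Then there is a stratification $\sT$ of $\bP^n_k$ such that $(\phi^{-1}(H),\Delta|_{\phi^{-1}(H)})$ has the same property for every hypersurface $H$ transverse to $\sT$. If $k$ is infinite, a general hyperplane is transverse to $\sT$. If $k$ is finite, the transverse hypersurfaces have density $\prod_{W\in\sT}\zeta_W(\dim W+1)^{-1}>0$.}
\vskip 6pt

For general hyperplanes over $k=\overline k$, cases (i)--(iii) are \cite[Theorem 6.1]{SZ}, and case (iv) is due to De Stefani, Polstra and Simpson \cite[Theorem A]{DPS}. We use neither result. As far as we know, all five cases are new over finite fields. Case (v) answers \cite[Question 8.2]{SZ} whenever $K_X+\Delta$ is $\bQ$-Cartier. The $F$-purity in (iv) cannot be dropped, by \cite{PS}. In Corollary \ref{cor.AnyMorphism} we also remove the separability hypothesis on $\phi$, at the unavoidable cost of a coefficient on $\phi^*H$.

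Over a finite field one would like the exact density of all good hypersurfaces, transverse or not. We show that it is given by a local-global formula.

\vskip 6pt
\noindent{\bf Theorem \ref{thm.Density}.} {\it Let $X\subseteq\bP^n_k$ be quasi-projective over a finite field. Suppose that $(X,\Delta)$ has property {\rm (iii)}, or property {\rm (ii)} with the denominators of $\Delta$ prime to $p$, or property {\rm (i)} with $K_X+\Delta$ $\bQ$-Cartier of index prime to $p$. Then the hypersurface sections with the same property have a density. It is positive and equals the product of the local densities at the closed points of $X$.}
\vskip 6pt

The idea behind Theorem \ref{thm.Main} is that every subvariety $Z$ of an $F$-pure scheme is, generically, a center of $F$-purity for a suitable $p^{-e}$-linear map. After shrinking $Z$, the map induced on $Z$ has trivial divisor, and one can argue as in Schwede's $F$-adjunction \cite{SchAdj,SchCent}. A weakly $F$-pure pair need not admit such a map. There we replace $\O_Z$ by a graded piece of a filtration modeled on test ideals.

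Poonen's sieve has been applied to singular schemes by Ghosh and Krishna \cite{GK} for Serre's conditions, and, by way of a stratification, by Ajit and Bertucci \cite{AB} for multiplicity. For other work on hyperplane sections of $F$-singularities over algebraically closed fields, see \cite{Byd,CRST,DNS}.

\begin{remark}
Over a finite field one has to allow hypersurfaces of large degree. By \cite[Theorem 3.1]{Poo}, for each $d$ there is a smooth plane curve on which no form of degree at most $d$ cuts out a reduced divisor.
\end{remark}

\section{Background and notation}

Throughout, $k$ is an $F$-finite field of characteristic $p>0$ and $X$ is a separated scheme of finite type over $k$. Points need not be closed. A \emph{pair} $(X,\Delta)$ consists of $X$ and an effective $\bQ$-divisor $\Delta$, where $X$ is required to be normal unless $\Delta=0$.

An additive map $\psi$ of $R$-modules is \emph{$p^{-e}$-linear} if $\psi(r^{p^e}m)=r\psi(m)$. We write $\psi(c\,\cdot)$ for $m\mapsto\psi(cm)$. If $R$ is a local ring or an affine coordinate ring of $X$ and $e>0$, we let $\sC_e(R)$ be the set of $p^{-e}$-linear maps $R\to R$ that extend to $R(\lceil(p^e-1)\Delta\rceil)\to R$. These sets are compatible with localization and stable under $\psi\mapsto\psi(c\,\cdot)$, and $\sC_e\circ\sC_{e'}\subseteq\sC_{e+e'}$.

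We will use two standard consequences of duality for Frobenius; see \cite[Lemma 1.6]{Fed} and \cite[Section 3]{SchAdj}.
\begin{itemize}
\item[(F1)] If $R$ is regular, the $p^{-e}$-linear maps $R\to R$ form an invertible $R$-module under premultiplication. If $\Phi$ is a generator, then each $\Phi^n$ is a generator, and an ideal $\fa$ satisfies $\Phi(\fa)\subseteq\fb$ if and only if $\fa\subseteq\fb^{[p^e]}$.
\item[(F2)] Let $R$ be a normal domain with canonical divisor $K$, and extend the $p^{-1}$-linear trace $\Tr:R(K)\to R(K)$ to the fraction field. For a Weil divisor $D$, the $p^{-e}$-linear maps $R(D)\to R$ are exactly the maps $\Tr^e(m\,\cdot)$ with $m\in R((1-p^e)K-D)$.
\end{itemize}

\subsection{The singularities}

\begin{definition}
Let $(R,\fm)=\O_{X,x}$. At the point $x$, the pair $(X,\Delta)$ is
\begin{itemize}
\item \emph{sharply $F$-pure} (or \emph{$F$-pure}, when $\Delta=0$) if some $\sC_e(R)$ contains a surjective map;
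\item \emph{strongly $F$-regular} if every $c\in R$ outside the minimal primes is sent to a unit by a map in some $\sC_e(R)$;
\item \emph{weakly $F$-pure} if for every $e>0$ some $p^{-e}$-linear map $R(\lfloor(p^e-1)\Delta\rfloor)\to R$ sends $1$ to $1$. This is the notion called $F$-purity in \cite{HW}.
\end{itemize}
The ring $R$ is \emph{$F$-rational} if it is normal and Cohen--Macaulay and $\omega_R=R(K)$ has no nonzero proper submodule stable under $\Tr$.
\end{definition}

Each of the properties (i)--(v) passes from a point to its generizations. The next two lemmas go in the other direction. The first is standard.

\begin{lemma}\label{lem.Criterion}
Let $(R,\fm)=\O_{X,x}$, and suppose that $(X,\Delta)$ is strongly $F$-regular on the punctured spectrum of $R$. If $\psi(\fm)\not\subseteq\fm$ for some $\psi\in\sC_e(R)$, then $(X,\Delta)$ is strongly $F$-regular at $x$.
\end{lemma}
\begin{proof}
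Choose $b\in\fm$ with $\psi(b)=1$ and put $q=p^e$. Then $\psi^n(b^{1+q+\dots+q^{n-1}})=1$, so $\psi^n(\fm^n)=R$ for all $n\geq 1$. Given $c$ outside the minimal primes, let $J$ be the sum of the ideals $\psi'(cR)$ over all $e'>0$ and $\psi'\in\sC_{e'}(R)$. By hypothesis $J\supseteq\fm^n$ for some $n\geq1$. Thus $\psi^n(J)=R$, and so $\psi^n\psi'(cr)$ is a unit for some $\psi'$ and $r$.
\end{proof}

The second is related to the restrictions on the index found in \cite[Theorem B]{DPS}.

\begin{lemma}\label{lem.Dichotomy}
Suppose that $(R,\fm)=\O_{X,x}$ is normal, Cohen--Macaulay, $F$-pure, and $F$-rational on its punctured spectrum. If $R$ is not Gorenstein, then it is $F$-rational.
\end{lemma}
\begin{proof}
By (F2) there is $h\in R((1-p)K)$ with $\Tr(h)=1$. For $0\neq g\in\omega_R$ put $b=hg^{p-1}$. Then
\[
\Div(b)=\big(\Div(h)+(1-p)K\big)+(p-1)\big(\Div(g)+K\big).
\]
Both summands are effective, and the second is nonzero because $K$ is not principal. Hence $b\in\fm$. Iterating the identity $g=\Tr(hg^p)=\Tr(bg)$ gives $g\in\Tr^n(\fm^n\omega_R)$ for all $n$. A nonzero $\Tr$-stable submodule of $\omega_R$ agrees with $\omega_R$ on the punctured spectrum. It therefore contains some $\fm^n\omega_R$, and so it contains every $g$.
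\end{proof}

\subsection{Densities}
Let $k$ be finite. The \emph{density} of a set of forms on $\bP^n_k$ is the limit, as $d\to\infty$, of its proportion among the forms of degree $d$. The \emph{lower density} is the corresponding limit inferior. For each closed point $x$ fix a coordinate $x_j$ that does not vanish there, and put $f|_x=f/x_j^{\deg f}\in\widehat\O_{\bP^n,x}$. We give the compact group $\widehat\O_{\bP^n,x}$ its Haar probability measure.

\begin{theorem}[Theorem 1.3 in \cite{Poo}]\label{thm.Poonen}
For each closed point $x\in\bP^n_k$, let $G_x\subseteq\widehat\O_{\bP^n,x}$ be a set whose boundary has measure zero. Suppose that there are smooth quasi-projective $W_1,\dots,W_u\subseteq\bP^n_k$ such that, for all but finitely many $x$, we have $f|_x\in G_x$ whenever every $W_i\cap V(f)$ is smooth of dimension $\dim W_i-1$ at $x$. Then the forms with $f|_x\in G_x$ for all $x$ have density equal to the product of the measures of the $G_x$.
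\end{theorem}

\section{Stratifications and transverse divisors}

This section contains the geometric part of the argument.

\begin{definition}
A \emph{stratification} $\sS$ of $X$ is a finite partition into regular irreducible locally closed subschemes. Let $H$ be a locally principal closed subscheme of an open subset of $X$. Let $x\in H$ lie on the stratum $Z$, and let $f$ be a local equation of $H$. We say that $H$ is \emph{transverse to $\sS$ at $x$} if the image of $f$ in $\O_{Z,x}$ is not in $\fm_{Z,x}^2$. We say that $H$ is \emph{transverse to $\sS$} if this holds for all $x\in H$.
\end{definition}

Equivalently, $H$ cuts out a regular, possibly empty, divisor on each stratum. This can be checked at closed points. A transverse $H$ contains no generic point of a stratum.

\begin{lemma}\label{lem.Induction}
Suppose that for each $\eta\in X$ we are given a dense open subset $U_\eta$ of $\overline{\{\eta\}}$. Then there is a stratification in which every stratum lies in $U_\eta$, where $\eta$ is its generic point. We may also require that finitely many given locally closed sets be unions of strata, and that finitely many given points be generic points of strata.
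\end{lemma}
\begin{proof}
Shrink $U_\eta$ so that it is regular, is contained in or disjoint from each of the given sets, and contains none of the given points other than $\eta$. If $Y\subseteq X$ is closed and $\eta$ is a generic point of $Y$, then removing the other components of $Y$ from $U_\eta$ leaves a nonempty open subset $Z$ of $Y$. Take $Z$ as a stratum and apply Noetherian induction to $Y\setminus Z$.
\end{proof}

\subsection{Restricting to a transverse divisor}
Let $\Sigma\subseteq X$ consist of the generic points of $X$ and of $\Supp\Delta$, together with the points at which $X$ is normal, not regular, and of depth two.

\begin{lemma}\label{lem.Restrict}
The set $\Sigma$ is finite. Suppose that its points are generic points of strata of $\sS$ and that $H$ is transverse to $\sS$. Let $x\in H$, put $R=\O_{X,x}$, and let $f\in R$ define $H$.
\begin{itemize}
\item[(a)] $H$ contains no component of $X$ or of $\Delta$. If $R$ is normal, then $R/f$ is normal and $X$ is regular at the points of $\Spec R/f$ of codimension at most one. In particular $\Delta|_H$ is defined.
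\item[(b)] If $\psi:R\to R$ is $p^{-e}$-linear, then $\psi(f^{p^e-1}\cdot)$ induces a map $\psi_H$ on $R/f$. If $\psi$ extends to $R(D)$ for a Weil divisor $D\geq0$ supported on $\Supp\Delta$, then $\psi_H$ extends to $(R/f)(D|_H)$. In particular $\psi\in\sC_e(R)$ implies $\psi_H\in\sC_e(R/f)$.
\end{itemize}
\end{lemma}
\begin{proof}
For finiteness we may assume that $X$ is normal, integral, and closed of codimension $c$ in $\Spec S$, with $S$ a polynomial ring. Let $y$ be a singular point of depth two. If $\dim\O_{X,y}=2$, then $y$ is a generic point of the singular locus. Otherwise $i=\dim S_y-2$ exceeds $c$, and $y$ lies in the support of $\Ext^i_S(\O_X,S)$. A proper generization $z$ of $y$ in this support would have $\depth\O_{X,z}\leq\dim S_z-i\leq1$. Then $\O_{X,z}$ would be regular, contradicting $i>c$. So $y$ is a generic point of the support of one of finitely many coherent sheaves.

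For (a), note that $H$ misses $\Sigma$. Suppose that $R$ is normal and let $y\in\Spec R/f$. If $X$ is regular at $y$, then so is $H$, because $f\notin\fm_{X,y}^2$. Otherwise $\depth\O_{X,y}\geq3$, and so $\depth\O_{H,y}\geq2$. Serre's criterion now gives (a).

For (b), we have $\psi(f^{p^e-1}fR)\subseteq fR$, so $\psi_H$ exists. If $D\neq0$, then $R/f$ is normal and we may check the extension property at its height one primes. There $D$ has a local equation $d$, and $\psi=\psi'(d\,\cdot)$ for a $p^{-e}$-linear endomorphism $\psi'$ of the local ring of $X$. Hence $\psi_H=\psi'_H(d\,\cdot)$, as required. Finally, $\lceil(p^e-1)\Delta\rceil|_H\geq\lceil(p^e-1)\Delta|_H\rceil$.
\end{proof}

\subsection{Finding transverse divisors}
The next lemma is the usual Bertini theorem for regular schemes.

\begin{lemma}\label{lem.Exist}
Let $\sT$ be a stratification of a locally closed subscheme of $\bP^n_k$. If $k$ is infinite, a general hypersurface of any given degree is transverse to $\sT$. If $k$ is finite, the transverse hypersurfaces have density $\prod_{W\in\sT}\zeta_W(\dim W+1)^{-1}>0$.
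\end{lemma}
\begin{proof}
For infinite $k$, a Veronese embedding reduces us to hyperplanes. Work in an affine chart and let $w$ be a point of a stratum $W$. The space $\Omega^1_{W/k}\otimes k(w)$ has dimension at least $\dim W$ and is spanned by the differentials of the coordinates. So $\ell(w)=0$ and $d\ell(w)=0$ impose at least $\dim W+1$ independent conditions on an affine linear function $\ell$. The constructible set of such pairs $(w,[\ell])$ thus has dimension less than $n$, and is not dominant over the dual projective space. Since $\ell\in\fm_{W,w}^2$ implies both conditions, a general hyperplane is transverse.

For finite $k$, transversality at a closed point $w\in W$ is an open and closed condition of measure $1-|k(w)|^{-\dim W-1}$. Apply Theorem \ref{thm.Poonen}, and recall that the Euler product for $\zeta_W(s)$ converges for $s>\dim W$.
\end{proof}

\begin{lemma}\label{lem.Pullback}
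Let $\sS$ be a stratification of $X$ and let $\phi:X\to\bP^n_k$ be any $k$-morphism. There are a stratification $\sT$ of $\bP^n_k$ and an integer $a\geq0$ with the following property. If $f$ is a local equation of a hypersurface transverse to $\sT$, then $\phi^*f$ has order at most $p^a$ in $\O_{Z,x}$ for all $x\in Z\in\sS$. If $\phi$ has separably generated residue field extensions, we may take $a=0$.
\end{lemma}
\begin{proof}
Fix $\eta\in X$. Choose a regular affine dense open subset $W_\eta=\Spec A$ of $\overline{\{\phi(\eta)\}}$. Choose also an affine dense open subset $U_\eta=\Spec B$ of $\overline{\{\eta\}}$ that maps to $W_\eta$ and lies in one stratum of $\sS$. The extension $k(\eta)/k(\phi(\eta))$ is finitely generated, so for some $a$ the compositum of $k(\eta)$ and $k(\phi(\eta))^{1/p^a}$ is separable over the latter field. In the separably generated case we take $a=0$.

Put $A'=A^{1/p^a}$ and $B'=B[A']\subseteq B^{1/p^a}$. Then $B'$ is generically smooth over $A'$, and $\Spec B'\to\Spec B$ is a homeomorphism. After shrinking $U_\eta$ we may assume that $B'$ is smooth over $A'$. Let $x\in U_\eta$, and suppose that $f$ has order one on $W_\eta$ at $\phi(x)$. Then $f^{1/p^a}$ has order one in the corresponding local ring of $A'$, and so also in that of $B'$. Hence $f$ has order $p^a$ in that regular local ring. It therefore has order at most $p^a$ in $\O_{U_\eta,x}$, and also in $\O_{Z,x}$, which surjects onto $\O_{U_\eta,x}$.

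By Lemma \ref{lem.Induction}, finitely many $U_\eta$ cover $X$. Take the largest of the corresponding integers $a$, and choose $\sT$ so that the corresponding $W_\eta$ are unions of strata. An equation of a hypersurface transverse to $\sT$ then has order at most one everywhere on these $W_\eta$.
\end{proof}

\section{Generic $F$-adjunction for sharply $F$-pure and strongly $F$-regular pairs}

We now lift splittings from an arbitrary subvariety. It is essential that the open set $U$ below does not depend on $g$.

\begin{proposition}\label{prop.Sharp}
Suppose that $(X,\Delta)$ is sharply $F$-pure at $\eta$, where $X$ need not be normal if $\Delta=0$. There are a regular dense open subset $U\subseteq\overline{\{\eta\}}$ and a power $q=p^e$ such that the following hold for all $x\in U$, all $n\geq1$, and all $g\in\O_{X,x}$ whose image in $\O_{U,x}$ is not in $\fm_{U,x}^{[q^n]}$.
\begin{itemize}
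\item[(a)] Some map in $\sC_{ne}(\O_{X,x})$ sends $g$ to a unit.
\item[(b)] If $(X,\Delta)$ is strongly $F$-regular at $\eta$ and $\dim\O_{X,\eta}>0$, then some map in $\sC_{ne}(\O_{X,x})$ sends an element of $g\,\fm_{X,x}$ to a unit.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\Spec R$ be an affine neighborhood of $\eta$, let $P$ be the prime of $\eta$, and put $\fp=PR_P$. Choose $\psi_0\in\sC_e(R_P)$ with $\psi_0(R_P)\not\subseteq\fp$. In the situation of (b), we can and do choose it with $\psi_0(\fp)\not\subseteq\fp$. Since $\psi_0(\fp^{[q]})\subseteq\fp$, there is a largest $j\geq0$ with $\psi_0(\fp^j)\not\subseteq\fp$. Pick $c\in\fp^j$ with $\psi_0(c)\notin\fp$, and put $\psi=\psi_0(c\,\cdot)$. Then
\[
\psi(1)\notin\fp\qquad\text{and}\qquad\psi(\fp)\subseteq\psi_0(\fp^{j+1})\subseteq\fp .
\]
In the situation of (b) we have $j\geq1$, so $c\in\fp$.

After shrinking $\Spec R$ we have $c\in R$ and $\psi_0\in\sC_e(R)$. Then $\psi(P)\subseteq P$, and $\psi$ induces a nonzero map $\overline\psi$ on $R/P$. Shrinking again, we may assume that $U=\Spec R/P$ is regular and, by (F1), that $\overline\psi$ is a generator.

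For $x$, $n$ and $g$ as in the statement, (F1) gives $\overline\psi{}^n(g\O_{U,x})\not\subseteq\fm_{U,x}$. So $\psi^n(rg)$ is a unit for some $r\in\O_{X,x}$, which proves (a). For (b), write this unit as $(\psi^{n-1}\psi_0)(crg)$ and note that $c\in P\O_{X,x}\subseteq\fm_{X,x}$.
\end{proof}

\section{Generic $F$-adjunction for weakly $F$-pure pairs}

Weak $F$-purity consists of infinitely many conditions, and we need one open set that works for all of them. In a related problem on Gorenstein varieties, such uniformity was deduced in \cite[Corollary 4.34]{DNS} from Sato's ascending chain condition \cite{Sat}. We argue directly, so that we need no hypothesis on $K_X$ alone or on the index. The filtration in Step 1 below, and the periodicity of its jumps, imitate the treatment of test ideals in \cite{BMS}.

\begin{lemma}\label{lem.Cartier}
Let $R$ be a finitely generated $k$-algebra, $P$ a prime ideal, $M$ a finitely generated $R$-module, and $q>1$ a power of $p$. Let $\kappa:M\to M$ and $\pi:M\to R$ be $q^{-1}$-linear maps with $\pi\kappa^n(M)\not\subseteq P$ for all $n\geq0$. Then there are a regular dense open subset $U\subseteq V(P)$ and infinitely many $n$ such that
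\[
\pi\kappa^n(gM_x)=R_x
\]
for all $x\in U$ and all $g\in R_x$ whose image in $\O_{U,x}$ is not in $\fm_{U,x}^{[q^{n+1}]}$.
\end{lemma}
\begin{proof}
\emph{Step 1: a periodic subquotient.} Let $\fp=PR_P$ be generated by $r\geq1$ elements. The descending chain $\kappa^n(M_P)$ stabilizes, by \cite[Lemma 13.1]{Gab} or \cite[Proposition 2.14]{BB}. Its stable value $L$ satisfies $\kappa(L)=L$ and $\pi(L)\not\subseteq\fp$. Put $L^\lambda=L$ for real $\lambda\leq0$, and
\[
L^\lambda=\bigcup_{n\geq0}\kappa^n\big(\fp^{\lceil\lambda q^n\rceil}L\big)\qquad\text{for }\lambda>0 .
\]
The union is increasing because $\kappa^n(\fa L)=\kappa^{n+1}(\fa^{[q]}L)$ for every ideal $\fa$. The modules $L^\lambda$ decrease with $\lambda$, and
\begin{equation}\label{eq.Filtration}
\kappa(L^{q\lambda})=L^\lambda,\qquad \fp L^\lambda\subseteq L^{\lambda+1},\qquad \fp L^\lambda=L^{\lambda+1}\ \text{ if }\lambda\geq r-1 .
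\end{equation}
The first two relations follow from the definition. The third follows from $\fp^N=\fp^{[q^n]}\fp^{N-q^n}$, which holds for $N\geq rq^n$.

Each $L/L^\lambda$ has finite length. Hence the modules $L^{\lambda\pm}=L^{\lambda\pm\varepsilon}$ are independent of $0<\varepsilon\ll1$. Call $\lambda$ a \emph{jump} if $L^{\lambda-}\neq L^{\lambda+}$. For the same reason, there are only finitely many jumps $\lambda\leq r$.

For large $\lambda$ we have $L^\lambda\subseteq\fp^{[q]}L$, and so $\pi(L^\lambda)\subseteq\fp$. Thus $\lambda_0=\sup\{\lambda:\pi(L^\lambda)\not\subseteq\fp\}$ is finite, and
\[
\pi(L^{\lambda_0-})\not\subseteq\fp,\qquad\pi(L^{\lambda_0+})\subseteq\fp .
\]
Define $\lambda_{n+1}=q\lambda_n-b_n$, where $b_n\geq0$ is the least integer for which $\lambda_{n+1}\leq r$. If $b_n>0$ then $\lambda_{n+1}>r-1$. So in all cases \eqref{eq.Filtration} gives
\[
L^{\lambda_n\pm}=\kappa\big(\fp^{b_n}L^{\lambda_{n+1}\pm}\big).
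\]
By induction every $\lambda_n$ is a jump. Hence $\lambda_i=\lambda_{i+j}$ for some $i,j\geq1$, and we call this number $\mu$. Composing the equalities above, we find ideals $\fa$ and $\fb$, the same for both signs, with
\[
\kappa^i(\fa L^{\mu\pm})=L^{\lambda_0\pm},\qquad\kappa^j(\fb L^{\mu\pm})=L^{\mu\pm}.
\]
Choose $c\in R$ with image in $\fa$ such that $\pi\kappa^i(cL^{\mu-})\not\subseteq\fp$. Choose finitely many $c_\alpha\in R$ that generate $\fb$.

Let $M^\pm\subseteq M$ be the preimages of $L^{\mu\pm}$ and put $N=M^-/M^+$. By \eqref{eq.Filtration}, $N$ is a module over $A=R/P$. The maps $\kappa^j(c_\alpha\,\cdot)$ and $\pi\kappa^i(c\,\cdot)$ induce maps
\[
T_\alpha:N\to N,\qquad\pi':N\to A .
\]
At the generic point of $\Spec A$ we have $\sum_\alpha T_\alpha(N)=N$ and $\pi'\neq0$. So for every $l$ there is a word $w=(\alpha_1,\dots,\alpha_l)$ with $\pi'T_w\neq0$, where $T_w=T_{\alpha_1}\cdots T_{\alpha_l}$.

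\emph{Step 2: one open set for all lengths.} After inverting an element outside $P$, we may assume that $A$ is regular, that $N=A^\rho$, and that the $q^{-1}$-linear maps $A\to A$ have a generator $\Phi$. By (F1) there are a row vector $v$ and square matrices $B_\alpha$ over $A$ such that
\[
\pi'(y)=\Phi^{i+1}(vy),\qquad T_\alpha(y)=\Phi^j(B_\alpha y)
\]
for all columns $y\in A^\rho$, where $\Phi$ acts entrywise. For a row vector $u$, put $\theta_\alpha(u)=u^{[q^j]}B_\alpha$, the power being taken entrywise. Then
\[
\pi'T_w(y)=\Phi^{i+1+jl}(v_wy),\qquad\text{where }v_w=\theta_{\alpha_l}\cdots\theta_{\alpha_1}(v).
\]
Choose a word $w_0$ of length $\rho$ with $v_{w_0}\neq0$. Let $U\subseteq\Spec A$ be the open set where $v_{w_0}$ does not vanish.

Fix $x\in U$. Let $E_l\subseteq k(x)^\rho$ be the subspace killed by all composites of $l$ of the semilinear maps $\theta_\alpha$. These subspaces increase with $l$, and $E_{l+1}=\bigcap_\alpha\theta_\alpha^{-1}(E_l)$. So the chain is constant as soon as two consecutive terms agree, and therefore $E_l\subseteq E_\rho$ for all $l$. Now $v(x)\notin E_\rho$. Hence for \emph{every} $l$ there is a word $w$ of length $l$ such that some entry of $v_w$ is a unit at $x$.

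Put $n=i+jl$ and let $g$ be as in the statement. By (F1),
\[
\pi'T_w(gN_x)=\Phi^{n+1}(gA_x)=A_x .
\]
The map $\pi'T_w$ is induced by $\pi\kappa^n(c'\,\cdot)$ for some $c'\in R$. Thus the ideal $\pi\kappa^n(gM_x)$ contains a unit.
\end{proof}

\begin{proposition}\label{prop.Weak}
Suppose that $(X,\Delta)$ has property {\rm (v)} at $\eta$. There are a regular dense open subset $U\subseteq\overline{\{\eta\}}$ and infinitely many $e$ with the following property. If $x\in U$ and the image of $g\in\O_{X,x}$ is not in $\fm_{U,x}^{[p^e]}$, then some $p^{-e}$-linear map $\O_{X,x}(\lfloor(p^e-1)\Delta\rfloor)\to\O_{X,x}$ sends $g$ to $1$.
\end{proposition}
\begin{proof}
Choose $q=p^s$ and a normal integral affine neighborhood $\Spec R$ of $\eta$ on which $q(q-1)(K+\Delta)=\Div(h)$ for a rational function $h$. Put
\[
D_n=\lfloor(q^{n+1}-1)\Delta\rfloor,\qquad M_n=R\big((1-q^{n+1})K-D_n\big),\qquad T=\Tr^s .
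\]
By (F2), the $q^{-(n+1)}$-linear maps $R(D_n)\to R$ are the maps $T^{n+1}(m\,\cdot)$ with $m\in M_n$. Since $q(q-1)\Delta$ is integral, $D_n=D_0+(q^{n+1}-q)\Delta$. Hence $M_n=h^{1+q+\dots+q^{n-1}}M_0$.

We claim that $T(M_1)\subseteq M_0$. Indeed, if $m\in M_1$ and $y\in R(D_0)$, then $y^q\in R(D_1)$, and so $T(T(m)y)=T^2(my^q)\in R$.

We may therefore define $\kappa=T(h\,\cdot):M_0\to M_0$ and $\pi=T:M_0\to R$. For every $g$ we have $\pi\kappa^n(gM_0)=T^{n+1}(gM_n)$, and likewise after localizing. Taking $g=1$, we see that weak $F$-purity at $\eta$ gives the hypothesis of Lemma \ref{lem.Cartier}. The conclusion of that lemma is our statement, with $e=s(n+1)$.
\end{proof}

\section{The main theorem and its corollaries}

\begin{theorem}\label{thm.Main}
Let $(X,\Delta)$ be a pair over an $F$-finite field. There is a stratification $\sS$ of $X$ with the following property. Let $H$ be a locally principal closed subscheme of an open subset of $X$, transverse to $\sS$. Then $H$ contains no component of $X$ or of $\Delta$, and $H$ is normal wherever $X$ is. If $(X,\Delta)$ has one of the properties {\rm (i)--(v)} at a point $x\in H$, then $(H,\Delta|_H)$ has the same property at $x$.
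\end{theorem}
\begin{proof}
For $\eta\in X$, let $U_\eta\subseteq\overline{\{\eta\}}$ be a dense open set contained in the sets given by Propositions \ref{prop.Sharp} and \ref{prop.Weak}, whenever these apply at $\eta$. If $\O_{X,\eta}$ is a field, we also require $U_\eta$ to lie in the regular locus of $X$ and to miss $\Supp\Delta$. Let $\sS$ be given by Lemma \ref{lem.Induction}, with the points of $\Sigma$ among the generic points of strata. The first assertions are then Lemma \ref{lem.Restrict}(a).

Let $x\in H$ lie on the stratum $Z$ with generic point $\eta$. Any of the properties (i)--(v) that holds at $x$ also holds at $\eta$. Put $R=\O_{X,x}$ and let $f$ define $H$. The image of $f$ is part of a regular system of parameters of $\O_{Z,x}$, so
\[
f^{p^e-1}\notin\fm_{Z,x}^{[p^e]}\qquad\text{for all }e>0 .
\]
We may thus use $g=f^{p^e-1}$ in both propositions.

\emph{Cases {\rm (ii)} and {\rm (iii)}.} Proposition \ref{prop.Sharp}(a) gives $\psi\in\sC_e(R)$ such that $\psi(f^{p^e-1})$ is a unit. By Lemma \ref{lem.Restrict}(b), $\psi_H$ is a surjective element of $\sC_e(R/f)$.

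\emph{Case {\rm (i)}.} If $\dim\O_{X,\eta}=0$, then $R$ is regular and $x\notin\Supp\Delta$. Then $R/f$ is regular and we are done. Otherwise Proposition \ref{prop.Sharp}(b) gives $\psi\in\sC_e(R)$ with $\psi_H(\fm_{H,x})\not\subseteq\fm_{H,x}$. By induction on $\dim R/f$, the pair $(H,\Delta|_H)$ is strongly $F$-regular on the punctured spectrum of $R/f$. Now apply Lemma \ref{lem.Criterion}.

\emph{Case {\rm (iv)}.} The ring $R/f$ is normal, Cohen--Macaulay and $F$-pure. By induction on its dimension, it is $F$-rational on the punctured spectrum. If $R$ is not Gorenstein, then neither is $R/f$, and Lemma \ref{lem.Dichotomy} applies. For the remaining case, recall that strong $F$-regularity implies $F$-rationality and that the two agree for Gorenstein rings \cite{HH}. So if $R$ is Gorenstein, we conclude by case (i).

\emph{Case {\rm (v)}.} As $X$ is regular at the codimension one points of $\Spec R/f$, adjunction shows that $K_H+\Delta|_H$ is $\bQ$-Cartier at $x$. Fix $e'>0$. For $e\gg e'$, the divisor $D=\lfloor(p^e-1)\Delta\rfloor$ satisfies $D\geq(p^e-p^{e-e'})\Delta$, and so
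\[
D|_H\geq p^{e-e'}D',\qquad\text{where }D'=\lfloor(p^{e'}-1)\Delta|_H\rfloor .
\]
For some such $e$, Proposition \ref{prop.Weak} and Lemma \ref{lem.Restrict}(b) give a $p^{-e}$-linear map $\psi_H:(R/f)(D|_H)\to R/f$ with $\psi_H(1)=1$. Then $y\mapsto\psi_H(y^{p^{e-e'}})$ is a $p^{-e'}$-linear map $(R/f)(D')\to R/f$ sending $1$ to $1$.
\end{proof}

\begin{theorem}\label{thm.Bertini}
Let $(X,\Delta)$ be a pair over an $F$-finite field $k$ with one of the properties {\rm (i)--(v)}. Let $\phi:X\to\bP^n_k$ be a $k$-morphism with separably generated residue field extensions. Then there is a stratification $\sT$ of $\bP^n_k$ such that $(\phi^{-1}(H),\Delta|_{\phi^{-1}(H)})$ has the same property for every hypersurface $H$ transverse to $\sT$. In particular:
\begin{itemize}
\item[(a)] if $k$ is infinite, this holds for a general hyperplane;
\item[(b)] if $k$ is finite, this holds for a set of hypersurfaces of density
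\[
\prod_{W\in\sT}\zeta_W(\dim W+1)^{-1}>0 .
\]
\end{itemize}
\end{theorem}
\begin{proof}
Take $\sS$ from Theorem \ref{thm.Main}, and $\sT$ from Lemma \ref{lem.Pullback} with $a=0$. If $H$ is transverse to $\sT$, then $\phi^{-1}(H)$ is transverse to $\sS$. Statements (a) and (b) follow from Lemma \ref{lem.Exist}.
\end{proof}

Taking $\phi$ to be an immersion and $\Delta=0$, we obtain:

\begin{corollary}\label{cor.Easy}
Let $X\subseteq\bP^n_k$ be a quasi-projective scheme over a finite field. If $X$ is $F$-pure (respectively strongly $F$-regular), then so is $X\cap H$ for a set of hypersurfaces $H$ of positive lower density. In particular, such $H$ exist in every sufficiently large degree.
\end{corollary}

For an arbitrary morphism, $\phi^*H$ can be divisible by a power of $p$, as happens for Frobenius. The next result shows that a coefficient independent of $H$ compensates for all inseparability.

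\begin{corollary}\label{cor.AnyMorphism}
Suppose that $X$ is normal and $(X,\Delta)$ is sharply $F$-pure (respectively strongly $F$-regular). Let $\phi:X\to\bP^n_k$ be any $k$-morphism. There are a stratification $\sT$ of $\bP^n_k$ and an integer $a\geq0$ such that $(X,\Delta+t\phi^*H)$ is sharply $F$-pure (respectively strongly $F$-regular) for every hypersurface $H$ transverse to $\sT$ and every rational $0\leq t<p^{-a}$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem.Pullback} to the stratification $\sS$ constructed in the proof of Theorem \ref{thm.Main}. Let $x\in\phi^{-1}(H)$ lie on $Z\in\sS$, and let $f\in\O_{X,x}$ define $\phi^{-1}(H)$. Then $f$ has order at most $p^a$ in $\O_{Z,x}$. In particular $f\neq0$, so $\phi^*H$ is a divisor.

Take $q$ from Proposition \ref{prop.Sharp} and put $b=\lceil t(q^n-1)\rceil$. For large $n$, the order of $f^{b+1}$ in $\O_{Z,x}$ is less than $q^n$. So some $\psi\in\sC_{ne}(\O_{X,x})$ sends $f^{b+1}$ to a unit. The map $\psi(f^b\cdot)$ belongs to the set $\sC_{ne}$ of the pair $(X,\Delta+t\phi^*H)$, and it sends $f\in\fm_{X,x}$ to a unit. This gives sharp $F$-purity. Strong $F$-regularity follows from Lemma \ref{lem.Criterion} by induction on $\dim\O_{X,x}$.
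\end{proof}

\begin{remark}
Let $(X,\Delta)$ be as in Corollary \ref{cor.AnyMorphism} and let $D$ be a semiample $\bQ$-Cartier $\bQ$-divisor. Taking $\deg H$ large gives $0\leq D'\sim_{\bQ}D$ with $(X,\Delta+D')$ sharply $F$-pure (respectively strongly $F$-regular), over any $F$-finite field. Compare \cite{Tan}, where $k$ must contain an infinite perfect field, and \cite{Lee}, which treats log canonical pairs admitting a log resolution.
\end{remark}

\section{The exact density over a finite field}

In this section $k$ is finite, $X\subseteq\bP^n_k$ is quasi-projective, and $\sS$ is the stratification of Theorem \ref{thm.Main}. Its strata are smooth. We assume one of the following.
\begin{itemize}
\item[(A)] $(X,\Delta)$ has property (iii).
\item[(B)] $(X,\Delta)$ has property (ii), and the denominators of $\Delta$ are prime to $p$.
\item[(C)] $(X,\Delta)$ has property (i), and $K_X+\Delta$ is $\bQ$-Cartier of index prime to $p$.
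\end{itemize}
A form, or a germ of a regular function on $\bP^n_k$, is \emph{good} at a closed point $x\in X$ in either of two cases. The first is that it does not vanish at $x$. The second is that near $x$ it cuts out a Cartier divisor $H\subseteq X$ containing no component of $\Delta$, and $(H,\Delta|_H)$ has property (iii), (ii) or (i), respectively, at $x$.

\begin{theorem}\label{thm.Density}
Assume {\rm (A)}, {\rm (B)} or {\rm (C)}. For each closed point $x\in X$, the forms that are good at $x$ have a density $\mu_x$. The forms that are good at every closed point of $X$ have density $\prod_x\mu_x$, and this product is positive.
\end{theorem}

To apply the sieve, we will show that goodness is determined by a finite jet away from a closed set of measure zero. Fix a closed point $x\in X$ in a chart $\bA^n=\Spec k[t_1,\dots,t_n]$. Write $(S,\fn)=\O_{\bP^n,x}$ and $R=\O_{X,x}=S/I$. The next proof is a local form of Poonen's device of decoupling derivatives by means of $p$th powers \cite[Lemma 2.6]{Poo}.

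\begin{lemma}\label{lem.Local}
There is an open set $\Theta_0\subseteq\widehat S$ of measure one such that every $f\in S\cap\Theta_0$ cuts out a subscheme transverse to $\sS$ on a punctured neighborhood of $x$ in $X$.
\end{lemma}
\begin{proof}
Let $\Lambda\subseteq\Spec k[t,\xi_1,\dots,\xi_n]$ be the union of the closures of the conormal bundles in $\bA^n$ of the strata. For $f\in\widehat S$, let $\fa(f)\subseteq\widehat S$ be the ideal obtained by substituting $\xi_i=\partial_if$ in the equations of $\Lambda$. Let $\Theta_0$ be the set of $f$ for which $\fa(f)$ contains a power of $\fn$. It is open by Nakayama's lemma. If $f\in S$ fails to be transverse at a point $y$, then $(y,df(y))\in\Lambda$. For $f\in S\cap\Theta_0$, this happens near $x$ only if $y=x$.

It remains to compute the measure. Put $\Lambda_0=\Lambda\times_{\bA^n}\Spec\widehat S$. By flatness, each generic point of $\Lambda_0$ lies in the pullback of the conormal bundle of some stratum $Z$. Its image in $\Spec\widehat S$ has closure of dimension at most $\dim Z$, and the extension of residue fields has transcendence degree at most $n-\dim Z$. The dimension inequality gives $\dim\Lambda_0\leq n$.

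Fix $f\in\widehat S$. For $g_1,\dots,g_n\in\widehat S$, let $\Lambda_j\subseteq\Lambda_{j-1}$ be defined by $\xi_j=\partial_jf+g_j^p$. Consider a component of $\Lambda_{j-1}$ whose generic point lies over a nonmaximal prime $\fq\subseteq\widehat S$. The $g_j$ for which this component lies in $\Lambda_j$ form at most one coset of $\fq$. Such a coset has measure zero, because $\widehat S/\fq$ is infinite. Choosing $g_1,\dots,g_n$ successively outside sets of measure zero, we find that all components of $\Lambda_j$ not lying over the closed point have dimension at most $n-j$.

Now $\Lambda_n\cong\Spec\widehat S/\fa(f+\sum g_i^pt_i)$, so these choices give $f+\sum g_i^pt_i\in\Theta_0$. By Fubini's theorem, this holds for almost all $(f,g_1,\dots,g_n)$. Since Haar measure is translation invariant, $\Theta_0$ has measure one.
\end{proof}

\begin{proposition}\label{prop.Jet}
There are an open set $\Theta\subseteq\widehat S$ of measure one and an integer $N$ with the following property. If $f,f'\in S\cap\Theta$ are congruent modulo $\fn^N$ and $f$ is good at $x$, then so is $f'$.
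\end{proposition}
\begin{proof}
We will take $\Theta\subseteq\Theta_0$ and $N\geq2$. Units are good, and if $\dim R=0$ nothing else is. So assume that $\dim R>0$ and $f\in\fn\cap\Theta_0$, and let $H$ be cut out by $f$. By Lemma \ref{lem.Local}, Theorem \ref{thm.Main} applies to $H$ on a punctured neighborhood of $x$. In particular $f$ is a nonzerodivisor on the reduced ring $R$.

\emph{Step 1: reduction to one value of $e$.} Consider first cases (B) and (C). If $\dim R=1$, then $f$ is good exactly when it generates the maximal ideal of $R$ and $x\notin\Supp\Delta$, so we are done. If $\dim R\geq2$, then $H$ contains no component of $\Delta$ through $x$ and is normal on the punctured spectrum. When $\dim R=2$, the ring $R/f$ is normal exactly when $R$ is regular and $f\notin\fn^2R$. When $\dim R\geq3$, it is normal exactly when $\depth R\geq3$. These conditions depend only on $f$ modulo $\fn^2$. So in cases (B) and (C) we may assume that $R/f$ is normal of positive dimension.

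Fix $q=p^e$ such that $D=(q-1)\Delta$ is integral and, in case (C), $(q-1)(K_X+\Delta)$ is Cartier. Put $\fc=S$ in cases (A) and (B), and $\fc=\fn$ in case (C). We claim that $f$ is good if and only if
\begin{equation}\label{eq.Level}
\text{some }\psi\in\sC_e(R/f)\text{ sends an element of }\fc\cdot(R/f)\text{ to a unit.}
\end{equation}
The condition is sufficient by definition in cases (A) and (B), and by Lemma \ref{lem.Criterion} in case (C).

Conversely, let $f$ be good. Composing a suitable map with itself, we get a map $\psi'\in\sC_{le}(R/f)$, for some $l$, that sends an element of $\fc$ to a unit. In cases (A) and (B) we may assume that $\psi'(1)=1$, and then $y\mapsto\psi'(y^{q^{l-1}})$ satisfies \eqref{eq.Level}. In case (C), $(q-1)(K_H+\Delta|_H)$ is Cartier by adjunction. By (F2), $\sC_e(R/f)$ is then generated by one map $\psi$, and $\psi^l$ generates $\sC_{le}(R/f)$. So $\psi$ cannot preserve the maximal ideal. This proves the claim.

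\emph{Step 2: a criterion of Fedder type.} Put $M=R(D)$ and $B=S/I^{[q]}$, and let $\Phi$ generate the $q^{-1}$-linear maps $S\to S$. The natural map $M/fM\to(R/f)(D|_H)$ is an isomorphism if $D=0$. Otherwise it is an isomorphism in codimension at most one over the normal ring $R/f$. In either case, the elements of $\sC_e(R/f)$ are the maps induced on $R/f$ by the $q^{-1}$-linear maps $M/fM\to R/f$.

Since $F^e_*S$ is free, duality for Frobenius identifies the latter maps with
\[
\Hom_S\big(M/fM,\ S/(I+fS)^{[q]}\big)=\Hom_S(M/fM,\ B/f^qB),
\]
by composition with $\Phi$. By flatness of Frobenius, $f$ is a nonzerodivisor on $B$. So the annihilator of $f$ in $B/f^qB$ is $f^{q-1}B/f^qB\cong B/fB$. Our maps are therefore exactly the maps $m\mapsto\Phi(f^{q-1}h(m))$ with $h\in\Hom_S(M,B/fB)$.

Choose a presentation $S^u\to S^v\to M\to0$ in which the first basis vector maps to $1$. Let $\alpha:B^v\to B^u$ be given by the transposed matrix. By (F1), condition \eqref{eq.Level} says that
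\begin{equation}\label{eq.Fedder}
\text{there is }h\in B^v\text{ with }\alpha(h)\in fB^u\text{ and }f^{q-1}h_1\fc\not\subseteq\fn^{[q]}B .
\end{equation}

\emph{Step 3: perturbation.} The module $C=\operatorname{coker}\alpha$ does not depend on $f$. Let $\Theta$ be obtained from $\Theta_0$ by removing $\fq\widehat S$ for each nonmaximal associated prime $\fq$ of $C$. We have removed finitely many closed sets of measure zero. Choose $N_0,N_1\geq1$ with $\fn^{N_0}H^0_\fn(C)=0$ and $\fn^{N_1}\subseteq\fn^{[q]}$, and put $N=N_0+N_1$.

Suppose that $f\in\Theta$ satisfies \eqref{eq.Fedder}, with $\alpha(h)=f\beta$. The class of $\beta$ in $C$ is killed by $f$, so it lies in $H^0_\fn(C)$. If $f'-f\in\fn^N$, it follows that $(f'-f)\beta=\alpha(h')$ for some $h'\in\fn^{N_1}B^v$. Then
\[
\alpha(h+h')=f'\beta\qquad\text{and}\qquad (f')^{q-1}(h_1+h_1')\equiv f^{q-1}h_1\pmod{\fn^{[q]}B}.
\]
So $f'$ also satisfies \eqref{eq.Fedder}.
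\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.Density}]
Let $G_x\subseteq\widehat S$ consist of the good elements of $S$, together with the elements of $\Theta$ that are congruent modulo $\fn^N$ to a good element of $S\cap\Theta$. By Proposition \ref{prop.Jet}, $G_x\cap S$ is exactly the set of good germs. The set $G_x\cap\Theta$ is open and closed in $\Theta$, so the boundary of $G_x$ misses $\Theta$ and has measure zero. By Theorem \ref{thm.Poonen}, $\mu_x$ exists and equals the measure of $G_x$.

Let $Y$ be a finite set of closed points of $X$. The forms that are good along $Y$ have density $\prod_{x\in Y}\mu_x$. Those that are in addition transverse to $\sS$ on $X\setminus Y$ are good everywhere, by Theorem \ref{thm.Main}. By Theorem \ref{thm.Poonen} they have density
\[
\prod_{x\in Y}\mu_x\cdot\prod_{Z\in\sS}\ \prod_{x\in Z\setminus Y}\big(1-|k(x)|^{-\dim Z-1}\big),
\]
where $x$ runs over closed points. As $Y$ exhausts the closed points, the second factor tends to $1$. So the forms that are good everywhere have density $\prod_x\mu_x$. Taking $Y=\emptyset$ shows that this is positive.
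\end{proof}

\section{Further questions}

Two hypotheses above are imposed by our proofs, and we have not been able to remove them. The first is used in Proposition \ref{prop.Weak} to identify all the modules $M_n$ with one another.

\begin{question}
Does Theorem \ref{thm.Main} hold for weakly $F$-pure pairs when $K_X+\Delta$ is not $\bQ$-Cartier?
\end{question}

The second is used in Proposition \ref{prop.Jet} to test goodness with a single power of Frobenius. Without it, Theorem \ref{thm.Bertini} still gives a positive lower density.

\begin{question}
Does the density in Theorem \ref{thm.Density} exist for every strongly $F$-regular pair and every sharply $F$-pure pair?
\end{question}

\end{document}
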